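\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{A short proof of the duality for Guichard nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{center}
\begin{minipage}{11cm}\small
\textbf{Abstract.} Szewieczek proved that every Guichard net is a G-system, that its coordinate surfaces are G-surfaces and that its dual systems are Guichard nets. We obtain these statements in one step, by completing the vector of Lam\'e coefficients to a parallel basis of Minkowski $3$-space. Only one integrability condition occurs, and it follows from $d^2=0$; Lam\'e's equations are not used. The B\"acklund-type transformation acts on this basis by a half-turn, which explains why it commutes with the duality.
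\end{minipage}
\end{center}
\bigskip

\section{Introduction}
\noindent A Guichard net is a triply orthogonal system in $\R^3$ whose Lam\'e coefficients satisfy $H_1^2+H_2^2=H_3^2$. These classical systems describe the generic conformally flat hypersurfaces of dimension three \cite{HJ,BC}, and such hypersurfaces come in dual pairs \cite{HSUY}.

A duality for the nets themselves was found by Szewieczek \cite{Sz}. A Guichard net $f$ has two $1$-parameter families of Combescure transforms, the associated systems $\hat f$ and the dual systems $f^\star$. Corresponding coordinate surfaces of $f$, $\hat f$ and $f^\star$ are tied by a curvature relation of the kind studied in \cite{SK}, which makes $f$ a G-system, and the systems $f^\star$ satisfy the Guichard condition.

The proof in \cite{Sz} works surface by surface. A second order equation provides an associated surface for each coordinate surface. A gluing criterion, checked with Lam\'e's equations, assembles these into a system $\hat f$. Two further computations show that $df^\star$ is integrable and that $f^\star$ is a Guichard net.

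\medskip
The closest approach to ours is that of Donaldson and Terng \cite[\S 3]{DT}. They regard $H=(H_1,H_2,H_3)$ as a null vector of Minkowski space, observe that it is parallel for a metric connection and, when this connection is flat, obtain Combescure related Guichard nets from its parallel null sections. They deduce flatness from the assumption that a second, independent Combescure related Guichard net is given \cite[Thm.\,3.3, Cor.\,3.4]{DT}. The existence of such a net is the point at issue here. The same linear system is used for hypersurfaces by Canevari and Tojeiro \cite{CT}, who refer to related work of Bianchi. They characterize conformally flat hypersurfaces by the inner products that $H$ and $\hat H$ have below.

\medskip
We take the connection, and the fact that $H$ is parallel, from these works; both are derived again below. Our contribution is the existence argument in Section~\ref{sec_guichard}. A unit vector field orthogonal to $H$ is automatically parallel modulo $H$, so its derivative is described by a single $1$-form $\theta$. It turns out that $\theta\wedge df$ is exact. As $df$ has rank three, $\theta$ is closed, by the device familiar from Schur's theorem on sectional curvature and from the Lee form. A primitive of $\theta$ gives $\hat f$, and linear algebra gives $f^\star$ together with all the required relations. Thus we need no theory of G-surfaces, no gluing, no curvature computation and no Frobenius theorem. The only existence result used is that closed $1$-forms on a simply connected domain are exact.

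Sections~\ref{sec_prelim} and~\ref{sec_G} fix the notation. Section~\ref{sec_guichard} proves the duality, including the explicit formulas and the characterization of Guichard nets \cite[4.1--4.4]{Sz}. In Section~\ref{sec_trafo} we deduce the B\"acklund-type transformation and the permutability theorem \cite[Thms.\,5.3, 5.5]{Sz}. No result of the cited papers enters the proofs.

\section{Preliminaries}\label{sec_prelim}
\noindent All maps are smooth and defined on a connected, simply connected open set $U\subset\R^3$. Simple connectivity is also implicit in \cite{Sz}, where the transforms are obtained by integration; on other domains our arguments apply to the universal cover.

\medskip
\noindent\textit{Agreement.} The indices $i$ and $j$ are always distinct, and $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. We write $e_1,e_2,e_3$ for the standard basis, $(.,.)$ for the Euclidean inner product and
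\[
\ip{K}{L}:=\sum_i\varepsilon_iK_iL_i,\qquad(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(1,1,-1),
\]
for the Minkowski inner product.

\subsection{Triply orthogonal systems}
A map $f:U\to\R^3$ is a \emph{triply orthogonal system} if $\partial_if=H_iN_i$ with a positively oriented orthonormal frame $(N_1,N_2,N_3)$ and nowhere vanishing \emph{Lam\'e coefficients} $H_i$.

Differentiating the relations $(\partial_if,\partial_jf)=0$ shows that any two of the three functions $(\partial_i\partial_jf,\partial_kf)$ have sum zero, so all three vanish. This is Dupin's theorem:
\begin{equation}\label{dupin}
\partial_jN_i=\beta_{ij}N_j
\end{equation}
with certain functions $\beta_{ij}$, the \emph{rotational coefficients}. The surfaces $x_i=const$ are therefore parametrized by curvature lines, with principal curvatures $\kappa_{ij}=-\beta_{ij}/H_j$.

To any $K:U\to\R^3$ we assign the $\R^3$-valued $1$-form
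\[
\omega_K:=\sum_iK_iN_i\,dx_i ,\qquad\text{so that }\ \omega_H=df .
\]
If $\omega_K$ is closed, a primitive $f_K$ is called a \emph{Combescure transform} of $f$ with \emph{Lam\'e vector} $K$. It is unique up to translation. As in \cite{Sz}, transforms are allowed to degenerate. Where $K_1K_2K_3\neq0$, we call $f_K$ \emph{regular}; there it is a triply orthogonal system with the same frame and the same $\beta_{ij}$ as $f$, and with principal curvatures $-\beta_{ij}/K_j$.

\begin{defi}
A system with Lam\'e vector $K$ is a \emph{$\chi$-system} if $\ip KK=\chi$. The $0$-systems are the \emph{Guichard nets}.
\end{defi}

\subsection{A derivative for Lam\'e vectors}
Following \cite[\S 3]{DT}, we define vectors $D_iK$ by their components
\begin{equation}\label{def_D}
(D_iK)_j:=\partial_iK_j-\beta_{ij}K_i,\qquad
(D_iK)_i:=\partial_iK_i+\varepsilon_i\sum_{j\neq i}\varepsilon_j\beta_{ij}K_j .
\end{equation}
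Clearly $D_i(hK)=(\partial_ih)K+hD_iK$ for any function $h$. We call $K$ \emph{parallel} if $D_iK=0$ for all $i$.

\begin{lem}\label{lem_D}
For any triply orthogonal system and all $K,L:U\to\R^3$,
\begin{align}
\partial_i\ip KL&=\ip{D_iK}{L}+\ip{K}{D_iL},\label{metric}\\
d\omega_K&=\sum_i dx_i\wedge\omega_{D_iK}.\label{d_omega}
\end{align}
The form $\omega_K$ is closed if and only if $D_iK$ is a multiple of $e_i$ for each $i$. In particular, every parallel $K$ defines a Combescure transform.
\end{lem}
\begin{proof}
The difference $\ip{D_iK}{L}-\ip{\partial_iK}{L}=\sum_{j\neq i}\varepsilon_j\beta_{ij}(K_jL_i-K_iL_j)$ is skew in $K$ and $L$, which gives (\ref{metric}). By (\ref{dupin}), the coefficient of $dx_i\wedge dx_j$ in $d\omega_K$ is
\[
\partial_i(K_jN_j)-\partial_j(K_iN_i)=(D_iK)_jN_j-(D_jK)_iN_i ,
\]
which gives the other claims.
\end{proof}

\section{G-surfaces and G-systems}\label{sec_G}
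\noindent We recall two notions from \cite[Defs.\,3.1, 3.10]{Sz}, the first of which goes back to Calapso. A surface is a \emph{G-surface} if, in suitable curvature line coordinates with metric $H_1^2dx_1^2+H_2^2dx_2^2$, it has a Combescure transform, called an \emph{associated surface}, such that
\[
c\,H_1^2H_2^2\Big(\frac{\kappa_1}{\hat\kappa_1}-\frac{\kappa_2}{\hat\kappa_2}\Big)^2=H_2^2+\varepsilon H_1^2
\]
for constants $c\neq0$ and $\varepsilon\in\{0,\pm1\}$. Since $\kappa_i/\hat\kappa_i=\hat H_i/H_i$, this says
\begin{equation}\label{G_surface}
c\,(H_1\hat H_2-H_2\hat H_1)^2=H_2^2+\varepsilon H_1^2 .
\end{equation}

A triply orthogonal system is a \emph{G-system} if it has Combescure transforms $\hat f$ and $f^\star$ with
\[
\frac1{\kappa_{ij}\kappa^\star_{ik}}+\frac1{\kappa_{ik}\kappa^\star_{ij}}=-\frac2{\hat\kappa_{ij}\hat\kappa_{ik}}
\]
that are \emph{non-trivial}: on each coordinate surface, $\kappa_{ij}\kappa_{ij}^\star\neq-\hat\kappa_{ij}^2$ for at least one of the two curvature directions. After cancelling the rotational coefficients, this equation and this inequality become
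\begin{equation}\label{G_system}
H_jH_k^\star+H_kH_j^\star+2\hat H_j\hat H_k=0
\qquad\text{and}\qquad
H_jH_j^\star+\hat H_j^2\neq0 .
\end{equation}
We work with (\ref{G_surface}) and (\ref{G_system}). They are equivalent to the curvature conditions wherever the curvatures are finite and non-zero, and they give these conditions their meaning at the remaining points.

\section{Guichard nets}\label{sec_guichard}
\noindent We can now prove the main theorem.

\begin{thm}[Szewieczek]\label{main}
A Guichard net $f$ has Combescure transforms $\hat f$ and $f^\star$ such that $\hat f$ is a $1$-system, $f^\star$ is a Guichard net and
\begin{gather}
H_i\hat H_j-H_j\hat H_i=\varepsilon_kH_k,\label{assoc}\\
H_iH_j^\star+H_jH_i^\star+2\hat H_i\hat H_j=0,\qquad H_iH_i^\star+\hat H_i^2=\varepsilon_i .\label{dual}
\end{gather}
In particular, $f$ is a G-system and all its coordinate surfaces are G-surfaces.
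\end{thm}
\begin{proof}
\textit{The vector $H$ is parallel.} As $\omega_H=df$ is closed, $D_iH$ is a multiple of $e_i$. It is orthogonal to $H$ by (\ref{metric}) and $\ip HH=0$. Since $H_i\neq0$, it vanishes.

\medskip
\textit{The associated system.} The vector $E:=(H_2,-H_1,0)/H_3$ satisfies $\ip EE=1$ and $\ip EH=0$. By (\ref{metric}), $D_iE$ lies in $\{H,E\}^\perp=\R H$. Write
\[
D_iE=-\theta_iH,\qquad\theta:=\sum_i\theta_i\,dx_i .
\]
Then (\ref{d_omega}) reads $d\omega_E=-\theta\wedge df$, and applying $d$ gives
\[
d\theta\wedge df=0 .
\]
The $N_i$-component of this equation is $H_i\,d\theta\wedge dx_i=0$. This holds for $i=1,2,3$, so $d\theta=0$. Choose $h$ with $dh=\theta$. Then
\[
\hat H:=E+hH
\]
is a parallel unit vector orthogonal to $H$, and so defines a $1$-system $\hat f$. The Euclidean cross product $H\times\hat H=H\times E$ equals $(H_1,H_2,-H_3)$, which is (\ref{assoc}).

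\medskip
\textit{The dual system.} The Lorentzian plane $\hat H^\perp$ has two null lines, one of which is $\R H$. Let $H^\star$ be the vector on the other one with $\ip H{H^\star}=2$. In the basis $(H,\hat H,H^\star)$, any vector $v$ has the expansion
\begin{equation}\label{expand}
v=\tfrac12\ip v{H^\star}H+\ip v{\hat H}\hat H+\tfrac12\ip vHH^\star .
\end{equation}
For $v=e_i$, the components of (\ref{expand}) are the equations (\ref{dual}); these also show that $H^\star$ is smooth. By (\ref{metric}), $D_iH^\star$ is orthogonal to $H$, $\hat H$ and $H^\star$. Hence the null vector $H^\star$ is parallel and defines a Guichard net $f^\star$.

\medskip
Finally, (\ref{dual}) implies (\ref{G_system}), and by (\ref{assoc}) the square $(H_i\hat H_j-H_j\hat H_i)^2=H_k^2$ equals $H_3^2-H_2^2$, $H_3^2-H_1^2$ and $H_2^2+H_1^2$ for $k=1,2,3$, respectively. This is (\ref{G_surface}) for the surfaces $x_k=const$, with $c=1$ and the two remaining coordinates in increasing order.
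\end{proof}

The proof applies to every primitive $h+c$ of $\theta$, $c\in\R$. We call the resulting transforms $\hat f_c$ and $f^\star_c$ the \emph{associated} and the \emph{dual systems} of the Guichard net. The following formulas show that they are exactly the families of \cite[\S 4]{Sz}.

\begin{prop}\label{explicit}
We have $\partial_i\hat f_c=(h_i+c)\,\partial_if$ and $\partial_if_c^\star=\big(\varepsilon_iH_i^{-2}-(h_i+c)^2\big)\partial_if$, where
\begin{gather*}
h_1=h_3+\frac{H_2}{H_1H_3},\qquad h_2=h_3-\frac{H_1}{H_2H_3},\\
dh_3=-\frac{H_2}{H_3}\kappa_{13}\,dx_1+\frac{H_1}{H_3}\kappa_{23}\,dx_2-\frac{H_1H_2}{H_3^2}(\kappa_{31}-\kappa_{32})\,dx_3 .
\end{gather*}
Thus, up to translations, $\hat f_c=\hat f_0+cf$ and $f_c^\star=f_0^\star-2c\hat f_0-c^2f$. Near any given point, both systems are regular for all but finitely many $c$.
\end{prop}
\begin{proof}
Put $h_i:=h+E_i/H_i$, so that $h_3=h$, and solve the second equation in (\ref{dual}) for $H_i^\star$. By (\ref{def_D}), the third components of $D_iE=-\theta_iH$ are
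\[
\theta_1H_3=\beta_{13}E_1,\qquad\theta_2H_3=\beta_{23}E_2,\qquad\theta_3H_3=\beta_{31}E_1+\beta_{32}E_2 .
\]
With $\beta_{ij}=-\kappa_{ij}H_j$, this is the formula for $dh_3=\theta$. At any point, the Lam\'e coefficients of $\hat f_c$ and $f_c^\star$ are polynomials in $c$ with leading coefficients $\pm H_i\neq0$, which gives the last claim.
\end{proof}

Relation (\ref{assoc}) can also be written as
\begin{equation}\label{assoc_det}
\det(H,\hat H,v)=\ip Hv\qquad\text{for all }v\in\R^3 .
\end{equation}
It characterizes both the Guichard nets and their associated systems:

\begin{thm}[Szewieczek]\label{char}
A triply orthogonal system $f$ has a Combescure transform satisfying (\ref{assoc}) precisely when it is a Guichard net. The transforms with this property are then its associated systems.
\end{thm}
\begin{proof}
Taking $v=H$ in (\ref{assoc_det}) gives $\ip HH=0$, and the converse is part of Theorem~\ref{main}. The Lam\'e vectors of two transforms satisfying (\ref{assoc}) differ by $cH$ for some function $c$. Then $0=d\omega_{cH}=dc\wedge df$, so $dc\wedge dx_i=0$ for all $i$, and $c$ is constant.
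\end{proof}

It remains to see that the construction is a duality. We also find that it produces all Combescure related Guichard nets.

\begin{prop}
Where $f^\star$ is regular, $-\hat f$ is an associated system of $f^\star$ and the corresponding dual system is $f$. Moreover, any regular Combescure transform of $f$ that is a Guichard net coincides, up to a constant factor and a translation, with $f$ or with some $f_c^\star$.
\end{prop}
\begin{proof}
By (\ref{assoc_det}), $\det(H,\hat H,H^\star)=2$. Hence $\det(H^\star,-\hat H,v)=\ip{H^\star}{v}$ holds for $v=H,\hat H,H^\star$, and so for all $v$. By Theorem~\ref{char}, $-\hat f$ is associated to $f^\star$. The dual is $f$, because $H$ is the null vector in $\hat H^\perp$ with $\ip{H^\star}{H}=2$.

If $f_K$ is a regular Guichard net, then $K$ is parallel by the first step in the proof of Theorem~\ref{main}. By (\ref{metric}) and (\ref{expand}), $K=pH+q\hat H+rH^\star$ with constants $p,q,r$, and $4pr+q^2=\ip KK=0$. So either $K=pH$, or $K=r(H^\star-2c\hat H-c^2H)$ with $c=-q/(2r)$.
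\end{proof}

\section{B\"acklund-type transformations}\label{sec_trafo}
\subsection{Ribaucour transforms}
We use Bianchi's description of the Ribaucour transformation as a definition (\cite{Bi}, cf.\,\cite[\S 5.1]{Sz}). Let $\bar f$ be a regular, nowhere vanishing Combescure transform of $f$ with Lam\'e vector $\bar H$, and put $\gamma_i:=(\bar f,N_i)$. For any Combescure transform $f_K$, the \emph{Ribaucour transforms induced by $\bar f$} are the maps
\begin{equation}\label{rib}
f_K':=f_K-\frac{2\varphi}{|\bar f|^2}\bar f,\qquad\text{where }\ \partial_i\varphi=\gamma_iK_i .
\end{equation}
The half-turn about $\bar f$ takes $(N_i)_i$ to the positively oriented orthonormal frame $N_i':=-N_i+2\gamma_i\bar f/|\bar f|^2$. Since $\partial_i(\bar f/|\bar f|^2)=-\bar H_iN_i'/|\bar f|^2$, we get
\begin{equation}\label{rib_lame}
\partial_if_K'=K_i'N_i',\qquad K':=-K+\frac{2\varphi}{|\bar f|^2}\bar H .
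\end{equation}
So all transforms induced by $\bar f$ share one frame, that is, they are Combescure related. The formulas in \cite{Sz} refer to the frame $(-N_i')_i$ and therefore have $-K'$ in place of $K'$.

\subsection{Permutability with the duality}
For a suitable $\bar f$, the parallel Lam\'e vectors also undergo a half-turn. This yields the following theorem; a related permutability result is obtained by loop group methods in \cite[\S 5]{DT}.

\begin{thm}[Szewieczek]
Let $f$ be a Guichard net and let $\bar f$, as above, be an $\alpha^2|\bar f|^2$-system for a constant $\alpha\neq0$. For every parallel $K$, the function $\varphi_K:=\ip K{\bar H}/\alpha^2$ defines a Ribaucour transform $\mathcal R(f_K)$ by (\ref{rib}). Among the transforms of $f$ induced by $\bar f$, exactly one satisfies the Guichard condition, namely $\mathcal R(f)$. Where $\mathcal R(f)$ is regular, its associated and dual systems are
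\[
\widehat{\mathcal R(f)}_c=\mathcal R(\hat f_c)\qquad\text{and}\qquad\mathcal R(f)^\star_c=\mathcal R(f_c^\star).
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem_D}, $D_i\bar H=\mu_ie_i$ with functions $\mu_i$. Differentiating $\ip{\bar H}{\bar H}=\alpha^2|\bar f|^2$ and dividing by $2\bar H_i$ gives $\varepsilon_i\mu_i=\alpha^2\gamma_i$. For parallel $K$ we conclude that $\partial_i\varphi_K=\ip K{D_i\bar H}/\alpha^2=\gamma_iK_i$, as required in (\ref{rib}). By (\ref{rib_lame}), the Lam\'e vector of $\mathcal R(f_K)$ is
\[
\rho K:=-K+2\,\frac{\ip K{\bar H}}{\ip{\bar H}{\bar H}}\,\bar H .
\]
At each point, $\rho$ is a linear isometry of $\ip{.}{.}$ with determinant $1$. It therefore preserves the Guichard condition, relation (\ref{assoc_det}) and the inner products that define $H^\star$. Thus $\mathcal R(f)$ is a Guichard net, $\mathcal R(\hat f_c)$ is associated to it by Theorem~\ref{char}, and $\mathcal R(f_c^\star)$ is the corresponding dual system. Since $\rho(\hat H+cH)=\rho\hat H+c\,\rho H$, these are all the associated systems, and the parameters agree once $\mathcal R(\hat f_0)$ is given the parameter $0$.

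Any induced transform of $f$ comes from $\varphi=\varphi_H+\lambda$ with a constant $\lambda$. Then (\ref{rib_lame}) gives $\ip{H'}{H'}=4\alpha^2\lambda\varphi/|\bar f|^2$. As $d\varphi=(\bar f,df)\neq0$, this vanishes identically only for $\lambda=0$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{Bi} L.~Bianchi. Le trasformazioni di Ribaucour dei sistemi $n^{\mathrm{pli}}$ ortogonali e il teorema generale di permutabilit\`a. \emph{Ann. Mat. Pura Appl.} (3), 27, 1918.
\bibitem{BC} F.~E. Burstall and D.~M.~J. Calderbank. Conformal submanifold geometry I--III. arXiv:1006.5700, 2010.
\bibitem{CT} S.~Canevari and R.~Tojeiro. Hypersurfaces of two space forms and conformally flat hypersurfaces. arXiv:1508.02628, 2015.
\bibitem{DT} N.~Donaldson and C.-L. Terng. Isothermic hypersurfaces in $\R^{n+1}$. arXiv:0809.3608, 2008.
\bibitem{HJ} U.~Hertrich-Jeromin. On conformally flat hypersurfaces and Guichard's nets. \emph{Beitr. Algebra Geom.}, 35:315--331, 1994.
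\bibitem{HSUY} U.~Hertrich-Jeromin, Y.~Suyama, M.~Umehara, and K.~Yamada. A duality for conformally flat hypersurfaces. \emph{Beitr. Algebra Geom.}, 56:655--676, 2015.
\bibitem{SK} W.~K. Schief and B.~G. Konopelchenko. On the unification of classical and novel integrable surfaces: I. Differential geometry. arXiv:nlin/0104036, 2001.
\bibitem{Sz} G.~Szewieczek. A duality for Guichard nets. arXiv:1904.10930, 2019.
\end{thebibliography}
\end{document}
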